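\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Tot}{Tot}
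\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\colim}{colim}

\title{The Martino--Priddy theorem for $\infty$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
A pointed connected space with finite homotopy groups can be regarded as a finite $\infty$-group, and Prasma and Schlank showed that such objects have Sylow subgroups. For an ordinary finite group, the Sylow $p$-subgroup together with its fusion is a complete invariant of the $p$-completed classifying space. We determine exactly how far this remains true for $\infty$-groups. The $p$-completion of an $n$-truncated finite $\infty$-group always determines its fusion system, and the converse holds for all $n$-truncated finite $\infty$-groups \textbf{if and only if} $n<p^2$. As corollaries we obtain homotopical analogues of Mislin's theorem on control of fusion and of Frobenius' normal $p$-complement theorem.
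\end{abstract}

\section{Introduction}

Sylow's theorems make it possible to study a finite group $G$ one prime at a time. The object that carries the information at $p$ is the fusion system, which consists of a Sylow $p$-subgroup and the conjugations in $G$ between its subgroups. Homotopy theory has its own way of isolating a prime, the Bousfield--Kan completion $BG\pc$. Martino and Priddy \cite{MP} showed that $BG\pc$ determines the fusion system. The converse, known as the Martino--Priddy conjecture, was proved by Oliver \cite{O1,O2}, using the obstruction theory of \cite{BLO1}. Later work of Chermak, Oliver, and Glauberman and Lynd \cite{Ch,O3,GL} led to a proof that avoids the classification of finite simple groups.

Prasma and Schlank \cite{PS} asked how much of group theory carries over to \textbf{finite $\infty$-groups}, that is, pointed connected spaces with finite homotopy groups. They proved the Sylow theorems in this setting. In particular, every finite $\infty$-group $\GG$ receives a \textbf{$p$-Sylow map} $\theta:\Sy\lrar\GG$, which induces the inclusion of a Sylow $p$-subgroup on each homotopy group, and this map is unique up to conjugacy. They also observed that $\Sy\simeq\GG\pc$ when $\GG$ is nilpotent.

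In general $\Sy$ and $\GG\pc$ are very different. Is the difference accounted for by fusion, as it is for groups? This paper answers that question. A \textbf{covering map} will mean a map of connected spaces which is injective on $\pi_1$ and bijective on the higher homotopy groups. For $P\leq S=\pi_1\Sy$, let $\iota_P:\Sy_P\lrar\Sy$ be the corresponding covering.

\begin{defn}\label{d:fusion}
The \textbf{fusion system} $\F_p(\GG)$ is the category whose objects are the subgroups of $S$ and whose morphisms from $P$ to $Q$ are the pointed homotopy classes of covering maps $\varphi:\Sy_P\lrar\Sy_Q$ such that $\theta\iota_Q\varphi$ is freely homotopic to $\theta\iota_P$. An \textbf{isomorphism} $\F_p(\GG)\cong\F_p(\GG')$ is a pointed equivalence $\Sy\lrar\Sy'$ that carries one category onto the other.
\end{defn}

For $\GG=BG$ this is the usual fusion system. Our main result is the following.

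\begin{thm}\label{t:main}
Let $p$ be a prime and let $\GG$ and $\GG'$ be $n$-truncated finite $\infty$-groups.
\begin{enumerate}
\item If $\GG\pc\simeq(\GG')\pc$, then $\F_p(\GG)\cong\F_p(\GG')$.
\item If $n<p^2$ and $\F_p(\GG)\cong\F_p(\GG')$, then $\GG\pc\simeq(\GG')\pc$.
\item The bound is sharp at every prime: there are $p^2$-truncated finite $\infty$-groups with isomorphic fusion systems and inequivalent $p$-completions.
\end{enumerate}
\end{thm}

The case $n=1$ is the classical theorem. For $n>1$ the category $\F_p(\GG)$ records conjugations only up to homotopy, and (2) says that below $p^2$ no higher coherence is needed to recover the $p$-completion.

The number $p^2$ arises as follows. If $T$ is a $p$-local space which is $c$-connected and $pc$-truncated, then $\Omega T$ is functorially an infinite loop space, so its homotopy fixed points have transfers. An $n$-truncated $\infty$-group with universal cover $U$ is classified by a map from $B\pi_1\GG$ to the $(n+1)$-truncated space $B\aut^hU$. We treat the homotopy groups of $B\aut^hU$ up to degree $p$ by taking $c=1$, and those in degrees $p+1,\dots,p^2$ by taking $c=p$. The counterexamples in (3) are detected by the Evens norm of a one-dimensional class for the group $(\ZZ/p)^2$, which lies in degree $p^2$.

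Several ingredients come from earlier work. The range of degrees just mentioned is the one in which Heuts \cite{He} models $p$-local spaces by spectral Lie algebras; we give an elementary proof of the variant we need. The rigidification of diagrams follows Dwyer and Kan \cite{DK} and Broto, Levi and Oliver \cite{BLO1}. At odd primes, our vanishing argument adapts the filtration by Thompson subgroups of \cite{Ch,O3} and the norm argument of \cite{GL}, which Lynd \cite{Ly} has recently extended to subfunctors of the centre functor of a fusion system. At $p=2$ we use Oliver's vanishing theorem itself. Part (1) rests on an extension of the Dwyer--Zabrodsky theorem \cite{DZ}, in the spirit of Lurie's treatment of the Sullivan conjecture for $p$-finite spaces \cite{Lu2}. In (3), the idea of recovering fixed points from power operations is that of Dwyer and Wilkerson \cite{DW}.

\subsection{Organisation}
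Section~\ref{s:pre} collects the known facts on higher limits that we use. In section~\ref{s:loop} we construct transfers for loop spaces. In section~\ref{s:rigid} we prove a version of the Martino--Priddy theorem for finite groups with a map to a $p$-truncated space. The three parts of Theorem~\ref{t:main} are proved in section~\ref{s:MP}, and section~\ref{s:app} contains the two applications.

\section{Preliminaries}\label{s:pre}

We \textbf{fix a prime $p$} and work in the $\infty$-category of spaces, so limits, colimits, fibres and group actions are meant in the homotopical sense. We write $X[n]$ for the $n^{\text{th}}$ Postnikov section, $X//G$ for homotopy orbits and $[X,Y]$ for free homotopy classes. Coefficients are $\FF_p$ unless indicated.

A space is \textbf{$\pi$-finite} if it is truncated and its set of components and its homotopy groups are finite. It is \textbf{$p$-finite} if in addition its homotopy groups are $p$-groups. The $p$-finite spaces are $p$-complete, and are closed under finite limits and mapping spaces. If $X$ is $\pi$-finite, then $X\lrar X\pc$ is a mod $p$ homology equivalence and the homotopy groups of $X\pc$ are finite $p$-groups \cite[VII]{BK}. We call a connected $\pi$-finite space \textbf{$p$-reduced} if its universal cover is $p$-finite.

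\begin{lem}\label{l:cover}
If $X$ is $p$-reduced, there are a finite group $\Gamma$ and a map $B\Gamma\lrar X$ whose fibre is connected and $p$-finite.
\end{lem}

\begin{proof}
Start with $\Gamma=\pi_1X$. The obstruction to lifting $B\Gamma\lrar X[t-1]$ to $X[t]$ lies in $H^{t+1}(\Gamma;\pi_tX)$. By dimension shifting with coinduced modules, it is an iterated coboundary of a class in $H^2(\Gamma;M)$ for a finite $p$-torsion module $M$. Hence it vanishes on the extension of $\Gamma$ defined by that class. Replace $\Gamma$ by this extension and continue.
\end{proof}

\subsection{Higher limits}
Let $G$ be a finite group and let $\Or(G)$ be the category of $G$-sets $G/P$ with $P$ a $p$-subgroup. A \textbf{collection} is a set $\C$ of $p$-subgroups closed under conjugation and passage to larger $p$-subgroups, and $\Or_\C(G)$ is the corresponding full subcategory. Higher limits are taken of contravariant functors with values in $\ZZ_{(p)}$-modules. A functor is \textbf{acyclic} if $\lim^i$ vanishes for all $i>0$.

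Higher limits over $\Or(G)$ are the Bredon cohomology groups of the $G$-CW complex $\E$ whose stabilisers are $p$-groups and for which $\E^P$ is contractible for every $p$-subgroup $P$. They vanish above a degree depending only on $G$. We use the following standard facts.

\begin{enumerate}
\item[(L1)] The contravariant part of a Mackey functor defined on the $p$-subgroups of $G$ is acyclic on $\Or(G)$ \cite[5.14]{JM}.
\item[(L2)] A functor on $\Or_\C(G)$ has the same higher limits as its extension by zero to $\Or(G)$.
\item[(L3)] Suppose $\Phi$ vanishes outside the conjugacy class of $P$. Then $\lim^i\Phi=0$ for all $i\geq0$ if $N_G(P)/P$ has a non-trivial normal $p$-subgroup, or has an element of order $p$ acting trivially on $\Phi(P)$ \cite[5.4, 5.5, 6.1]{JMO}. Thus such conjugacy classes may be discarded when passing to a smaller collection.
\item[(L4)] Let $\I\lrar\I'$ be a functor that is bijective on objects. Suppose each $\I(x,y)\lrar\I'(x,y)$ is the quotient by a free action of the kernel of $\mathrm{Aut}_\I(x)\lrar\mathrm{Aut}_{\I'}(x)$, and these kernels are finite of order prime to $p$. Then restriction from $\I'$ to $\I$ preserves higher limits \cite[1.3]{BLO1}.
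\end{enumerate}

The following deep result is needed only when $p=2$.

\begin{thm}[Oliver \cite{O2}; see also \cite{O3,GL}]\label{t:oliver}
Let $\C$ be the collection of $2$-subgroups $P\leq G$ for which $Z(P)$ is a Sylow $2$-subgroup of $C_G(P)$. Then the functor $P\mapsto Z(P)$ on $\Or_\C(G)$ has $\lim^i=0$ for all $i\geq2$.
\end{thm}

\section{Transfers for loop spaces}\label{s:loop}

The point of the next theorem is its naturality, which lets us apply it to spaces with a group action.

\begin{thm}\label{t:loop}
Let $c\geq1$. There are a functor $E$ from pointed $c$-connected spaces to connective $p$-local spectra and a natural pointed map $h:\Omega T\lrar\Omega^\infty E(T)$ which induces isomorphisms $\pi_i(\Omega T)_{(p)}\cong\pi_iE(T)$ for $i<pc$.
\end{thm}

\begin{proof}
For $p=2$ take $E(T)=(\Sigma^\infty\Omega T)_{(2)}$. For $i<2c$ the suspension $\pi_i\Omega T\lrar\pi_{i+1}\Sigma\Omega T$ is onto and its target is stable, by Freudenthal's theorem. It is injective because $\Omega T$ is a retract of $\Omega\Sigma\Omega T$.

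Let $p$ be odd. Choose a primitive root $k>0$ modulo $p$, and let $\psi$ be the $k^{\text{th}}$ power map of $\Omega T$. Put
$$f(t)=\prod_{j=2}^{p-1}(t-k^j),$$
so that $f(k)$ is a unit in $\ZZ_{(p)}$. Define $E(T)$ to be the telescope of the natural endomorphism $f(\psi)$ of $(\Sigma^\infty\Omega T)_{(p)}$.

The evident map $h$ factors naturally through $\Omega T_{(p)}$. The functors $T\mapsto\Omega T_{(p)}$ and $T\mapsto\Omega^\infty E(T)$ preserve sifted colimits, and the maps which induce equivalences on $(pc-1)$-truncations are closed under colimits. Pointed $c$-connected spaces are generated under sifted colimits by finite wedges of copies of $S^{c+1}$ \cite[\S5.2.6]{Lu1}. We may therefore assume that $T$ is such a wedge.

By the Hilton--Milnor theorem and Serre's splitting of $\Omega S^{2m}$, the space $W=\Omega T_{(p)}$ is a product, of finite type, of $p$-local spaces $S^d$ with $d$ odd and $\Omega S^{d+1}$ with $d$ even, where always $d\geq c$. Let $A\lrar W$ be the wedge of their bottom spheres. Stabilising each factor gives a map $g:W\lrar\Omega^\infty\Sigma^\infty A$, whose adjoint $r$ is a retraction of $\Sigma^\infty A\lrar\Sigma^\infty W$. For odd $d$, the group $\pi_i(S^d)_{(p)}$ is stable when $i<p(d+1)-3$ \cite{Se}. Hence $g$ is bijective on $\pi_i$ for $i<pc$.

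The map $\psi$ restricts to degree $k$ on each sphere of $A$, so $f(\psi)$ acts invertibly on the stable homotopy and the homology of $A$. Consequently $\Sigma^\infty A\lrar E(T)$ is injective on homotopy and on $\ZZ_{(p)}$-homology. By the Milnor--Moore theorem, $\widetilde H_*(W;\QQ)$ is the sum over $j\geq1$ of the symmetrised $j$-fold products of elements of $\widetilde H_*(A;\QQ)$, and $\psi$ acts on the $j^{\text{th}}$ summand by $k^j$. In degrees $i<pc$ only $j<p$ occurs. Thus $f(\psi)$ annihilates the torsion-free group $H_i(W,A;\ZZ_{(p)})$ for $i<pc$. It follows that $\Sigma^\infty A\lrar E(T)$ is bijective on homology in these degrees. It is therefore surjective, and so bijective, on $\pi_i$ for $i<pc$.

Finally let $x\in\pi_iW$ with $i<pc$, and let $y\in\pi_i^sA$ be the element with image $h_*x$. The difference $x-y$ in $\pi_i^sW$ is killed by a power of $f(\psi)$, and $\psi$ acts on it by $k$. So it is zero, and applying $r$ gives $y=g_*x$. Thus $h_*$ is a composite of two isomorphisms.
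\end{proof}

Truncating $E(T)$, we obtain:

\begin{cor}\label{c:transfer}
Let a finite group $G$ act on a pointed, $p$-local, $c$-connected, $pc$-truncated space $T$. Then $\Omega T\simeq\Omega^\infty E$ as pointed $G$-spaces, for a connective $p$-local spectrum $E$ with $G$-action. In particular, $H\mapsto\pi_i\big((\Omega T)^{hH}\big)$ extends to a Mackey functor.
\end{cor}

Wojtkowiak \cite{Wo} studied whether a map from $BG$ to a simply connected space is null when it is null on Sylow subgroups. We need a twisted statement of this kind.

\begin{pro}\label{p:detect}
Let $G$ and $T$ be as in Corollary~\ref{c:transfer}, and let $S\leq G$ be a Sylow $p$-subgroup. If $s\in T^{hG}$ restricts to the base component of $T^{hS}$, then $s$ lies in the base component of $T^{hG}$.
\end{pro}

\begin{proof}
We show by induction on $t$ that $s$ is trivial in $T[t]^{hG}$. For $H\leq G$ there is an exact sequence of pointed sets
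$$\pi_1\big(T[t-1]^{hH}\big)\overset{\partial}{\lrar}H^t(H;\pi_tT)\lrar\pi_0\big(T[t]^{hH}\big)\lrar\pi_0\big(T[t-1]^{hH}\big).$$
Here $\partial$ is the obstruction to lifting a homotopy fixed point from $\Omega(T[t-1])$ to $\Omega(T[t])$. By Corollary~\ref{c:transfer} it is induced by a $k$-invariant of the $G$-spectrum $E$, so it is a map of $\ZZ_{(p)}$-valued Mackey functors. By induction, the image of $s$ in $T[t]^{hG}$ comes from some $u\in H^t(G;\pi_tT)$, and by hypothesis $u|_S=\partial a$ for some $a$. Then $u=\partial\big(|G:S|^{-1}\tr_S^Ga\big)$, so $s$ is trivial in $T[t]^{hG}$.
\end{proof}

\section{Finite groups over a $p$-truncated space}\label{s:rigid}

In this section $B$ is a \textbf{$p$-truncated} and $p$-reduced space, $G$ is a finite group, and $\xi:BG\lrar B$ is a map. We will show that fusion over $B$ determines $BG$ up to $p$-local cohomology equivalence over $B$. We first identify the obstruction groups and then prove that they vanish.

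Mapping spaces are pointed by the inclusion or by the restriction of $\xi$. For a $p$-subgroup $P\leq G$ there is a fibre sequence
$$\Map_{/B}(BP,BG)\lrar\Map(BP,BG)\lrar\Map(BP,B),$$
and the base component of the middle term is $BC_G(P)$.

\begin{defn}
Let $C(P)$ be the kernel of $C_G(P)\lrar\pi_1\Map(BP,B)$, and let $z(P)=P\cap C(P)$. We call $P$ \textbf{centric over $B$} if $z(P)$ is a Sylow $p$-subgroup of $C(P)$, and we write $\C$ for the set of such subgroups. Let $\A(P)$ be the identity component of $\Map_{/B}(BP,BP)$.
\end{defn}

The group $C(P)$ is normal in $N_G(P)$, maps trivially to $\pi_1B$, and acts trivially on $\pi_*\Map(BP,B)$. If $P\notin\C$, its image in $N_G(P)/P$ has order divisible by $p$. If $P\in\C$, then $z(P)$ is a central Sylow subgroup of $C(P)$, so $C(P)=z(P)\times C'(P)$ with $C'(P)$ of order prime to $p$. Since $C(Q)\leq C(P)$ for $P\leq Q$, the set $\C$ is a collection. It contains the Sylow $p$-subgroups.

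The fibre sequence with $P$ in place of $G$ gives
\begin{equation}\label{e:homotopy}
\begin{gathered}
0\lrar\pi_2\Map(BP,B)\lrar\pi_1\A(P)\lrar z(P)\lrar0,\\
\pi_i\A(P)\cong\pi_{i+1}\Map(BP,B)\qquad(i\geq2).
\end{gathered}
\end{equation}
In particular $\A(P)$ is $p$-finite and $(p-1)$-truncated.

The map $\Map_{/B}(BP,BQ)\lrar\Map_{/B}(BP,BG)$ has discrete fibre $(G/Q)^P$, with monodromy given by the action of $C(P)$. Suppose $P\in\C$ and $Q$ is a $p$-subgroup. Then $z(P)$ acts trivially on this set and $C'(P)$ acts freely. This has two consequences.
\begin{enumerate}
\item[(C1)] The homotopy classes of maps $BP\lrar BQ$ over $B$ that are induced by $G$-maps $G/P\lrar G/Q$ form the quotient of $(G/Q)^P$ by a free action of $C'(P)$.
\item[(C2)] Composition with any such class $\varphi$ is an equivalence from $\A(P)$ to the component of $\varphi$ in $\Map_{/B}(BP,BQ)$.
\end{enumerate}
By (C2), each $\pi_i\A$ is a functor on $\Or_\C(G)$. It is a subfunctor of $P\mapsto\pi_i\Map_{/B}(BP,BG)$, and \eqref{e:homotopy} is natural.

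\begin{lem}\label{l:norm}
Let $Q\trianglelefteq P$ be any $p$-subgroups of $G$. If $x\in z(Q)$, then $\prod_{g\in P/Q}gxg^{-1}$ lies in $z(P)$.
\end{lem}

\begin{proof}
The group $P/Q$ acts on $BQ$ over $B$, with homotopy orbits $BP$. It acts by conjugation on the pointed space $B\A(Q)$, which is simply connected, $p$-finite and $p$-truncated. Lift $x$ to $a\in\pi_1\A(Q)$. By Corollary~\ref{c:transfer} with $c=1$, we can transfer $a$ to a loop in $\A(Q)^{h(P/Q)}$ whose underlying class is $\sum_gg\cdot a$. This loop of equivariant self-maps of $BQ$ induces a loop in $\A(P)$. Evaluating at a point of $BQ$ shows that its image in $P$ is the stated product.
\end{proof}

\begin{pro}\label{p:vanish}
We have $\lim^j_{\Or_\C(G)}\pi_i\A=0$ for all $i\geq1$ and $j\geq2$.
\end{pro}

\begin{proof}[Proof for odd $p$]
Let $T$ be the universal cover of $B$ at the point $\xi(b)$. As $b$ varies in $BG$, this is a pointed $G$-space, and $\pi_i\Map(BP,B)=\pi_{i-1}\big((\Omega T)^{hP}\big)$ for $i\geq2$. By Corollary~\ref{c:transfer} with $c=1$ and (L1), these functors are acyclic on $\Or(G)$. By (L3) they are acyclic on $\Or_\C(G)$. In view of \eqref{e:homotopy}, it suffices to prove that $z$ is acyclic.

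For an abelian $p$-group $M$, let $\gr_mM$ be the quotient of its $p^m$-torsion by its $p^{m-1}$-torsion. Let $d(P)$ be the largest order of an abelian subgroup of $P$, and let $J(P)$ be the Thompson subgroup, generated by the abelian subgroups of that order. If $P\leq Q$, then either $d(P)<d(Q)$, or $d(P)=d(Q)$ and $J(P)\leq J(Q)$. Moreover $Z(P)\leq J(P)$, and $J(P)\leq R\leq P$ implies $J(R)=J(P)$.

Order the pairs $(d(P),|J(P)|)$ lexicographically. This filters $z$, extended by zero, with quotients of the form
$$\Phi(P)=\begin{cases}\gr_mz(P)&\text{if $P\in\C$ and $J(P)$ is conjugate to $Y$,}\\0&\text{otherwise,}\end{cases}$$
where $m\geq1$ and $Y=J(Y)$ are fixed. We show that $\Phi$ is acyclic.

Put $N=N_G(Y)$. Let $\Phi_N$ be the functor on $\Or(N)$ which agrees with $\Phi$ when $J(P)=Y$ and is zero otherwise. A Bredon cochain on $\E$ with values in $\Phi$ amounts to an $N$-equivariant cochain on the cells $\sigma$ with $J(G_\sigma)=Y$. For these cells $G_\sigma=N_\sigma$. Conversely, if $J(N_\sigma)=Y$, then the normaliser of $N_\sigma$ in the $p$-group $G_\sigma$ lies in $N$, so again $G_\sigma=N_\sigma$. Also, if $\tau$ is a face of such a cell and $J(G_\tau)$ is conjugate to $Y$, then $J(G_\tau)=Y$. Hence the Bredon complexes of $\Phi$ and $\Phi_N$ coincide, and $\lim^*\Phi\cong\lim^*\Phi_N$.

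For $p$-subgroups $Y\leq P\leq N$, the groups $z(P)\cap Y$ form a subfunctor of $P/Y\mapsto Z(Y)^P$. Every inclusion of $p$-groups is a composite of normal inclusions, so by Lemma~\ref{l:norm} this subfunctor is closed under transfers. Therefore $\Psi(P)=\gr_m(z(P)\cap Y)$ is a Mackey functor on the $p$-subgroups of $N/Y$. Let $\Psi_0$ be the subfunctor which agrees with $\Psi$ when $J(P)=Y$ and is zero otherwise.

We claim that $\Psi_0$ is also closed under transfers. It is enough to show that the transfer $\Psi(Q)\lrar\Psi(P)$ vanishes when $|P:Q|=p$ and $J(Q)=Y\neq J(P)$. In this situation there is an abelian subgroup $A\leq P$ of order $d(P)$ that is not contained in $Q$. Put $V=Z(Q)$. The group $(A\cap Q)V$ is abelian, so it has order at most $|A|$, and hence $|V:V\cap A|\leq p$. Choose $a\in A\setminus Q$. The endomorphism $u=a-1$ of $V$ kills $V\cap A$ and takes values in it, so $u^2=0$ and $pu=0$. The transfer on $V$ is therefore
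$$1+a+\dots+a^{p-1}=p+\tbinom p2u=p,$$
because $p$ is odd. This induces zero on $\gr_m$, which proves the claim.

By (L1) and (L2), $\Psi_0$ is acyclic on $\Or(N)$. It agrees with $\Phi_N$ on the subgroups in $\C$. The other subgroups containing $Y$ may be discarded by (L3), since $C(P)\leq N$ acts trivially on $z(P)$. So $\Phi_N$ is acyclic.
\end{proof}

\begin{proof}[Proof for $p=2$]
Here only $\pi_1\A$ can be non-zero. Choose $B\Gamma\lrar B$ as in Lemma~\ref{l:cover}. Its fibre is $BD$ for a finite $2$-group $D$, so $BG\times_BB\Gamma=B\hat G$ for a finite group with $\hat G/D=G$. Let $\hat P$ be the preimage of $P$, and let $K$ be the kernel of $\hat G\lrar\Gamma$. The map
$$\Map_{/B}(BP,BG)\lrar\Map_{/B}(B\hat P,BG)\simeq\Map_{/B\Gamma}(B\hat P,B\hat G)$$
is an inclusion of components, because $B\hat P\lrar BP$ has connected fibres and $\xi$ has $1$-truncated fibres. The same holds with $P$ in place of $G$. We obtain natural isomorphisms
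$$\pi_1\Map_{/B}(BP,BG)\cong C_K(\hat P),\qquad\pi_1\A(P)\cong Z(\hat P)\cap K.$$
The index of the second group in the first is $|C(P):z(P)|$.

Let $M=\FF_2[\Gamma]$, $G^*=M\rtimes\hat G$ and $P^*=M\rtimes\hat P$. Since $\Gamma$ acts faithfully on $M$,
$$C_{G^*}(P^*)=M^{\hat P}\times C_K(\hat P),\qquad Z(P^*)=M^{\hat P}\times\big(Z(\hat P)\cap K\big).$$
Thus $P\mapsto P^*$ identifies $\Or_\C(G)$ with the part of the category in Theorem~\ref{t:oliver}, for the group $G^*$, on the subgroups containing the normal $2$-subgroup $M\rtimes D$. Under this identification $\pi_1\A$ is a direct summand of the centre functor. If a $2$-subgroup $R$ does not contain $M\rtimes D$, then $N_{M\rtimes D}(R)R/R$ is a non-trivial normal $2$-subgroup of $N_{G^*}(R)/R$. The result follows from (L3) and Theorem~\ref{t:oliver}.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{t:rigid}
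Let $G$ and $G'$ be finite groups with a common Sylow $p$-subgroup $S$. Let $\xi:BG\lrar B$ and $\xi':BG'\lrar B$ be maps, with a given homotopy between their restrictions to $BS$. Suppose that for all $P,Q\leq S$, the categories $\Or(G)$ and $\Or(G')$ induce the same homotopy classes of maps $BP\lrar BQ$ over $B$. Then there are maps over $B$
$$j:BS\lrar L,\qquad\lambda:L\lrar BG,\qquad\lambda':L\lrar BG'$$
such that:
\begin{enumerate}
\item $\lambda j$ and $\lambda'j$ are homotopic over $B$ to the inclusions;
\item $\lambda$ and $\lambda'$ induce isomorphisms on cohomology with coefficients in any $\ZZ_{(p)}[\pi_1B]$-module.
\end{enumerate}
\end{thm}

\begin{proof}
A subgroup $P\leq S$ is centric over $B$ if and only if $S\cap C(P_1)\leq P_1$ for every conjugate $P_1\leq S$ of $P$. Indeed, for some such conjugate $N_S(P_1)$ is Sylow in $N_G(P_1)$, and then $S\cap C(P_1)$ is Sylow in $C(P_1)$. This condition is the same for $G$ and $G'$.

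Let $\Or$ and $\Or'$ be the full subcategories of $\Or(G)$ and $\Or(G')$ on these subgroups of $S$. By hypothesis they have a common quotient $\bar\Or$, whose morphisms are the induced homotopy classes over $B$. Put $\I=\Or\times_{\bar\Or}\Or'$. By (C1) and (L4), restriction along either projection preserves higher limits.

The projections give two diagrams $\D,\D'$ of spaces over $B$ indexed by $\I$. Both send $P$ to $BP$, and they agree in the homotopy category. The space of natural transformations $\D\lrar\D'$ that are objectwise homotopic to the identity is the totalisation of
$$[s]\longmapsto\prod_{P_0\to\dots\to P_s}\Map_{/B}(\D P_0,\D'P_s)_\varphi,$$
where the subscript selects the component of the composite $\varphi:P_0\to P_s$. By (C2), each factor is equivalent to the connected, simple, $(p-1)$-truncated space $\A(P_0)$. As in \cite{DK}, the obstructions to lifting a point through the totalisations of the Postnikov tower lie in $\lim^{i+1}_\I\pi_i\A$ for $i\geq1$. They vanish by Proposition~\ref{p:vanish}. We thus obtain
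$$L:=\colim\D\simeq\colim\D',$$
and the canonical maps satisfy (1).

Let $M$ be a $\ZZ_{(p)}[\pi_1B]$-module. The group $C(P)$ acts trivially on $H^*(P;M)$. By (L4) and (L3), this functor has the same higher limits over $\I$ as over $\Or(G)$. There it is acyclic by (L1), and its limit is $H^*(G;M)$ by the stable elements theorem. The Bousfield--Kan spectral sequence now gives (2) for $\lambda$, and likewise for $\lambda'$.
\end{proof}

\section{The Martino--Priddy theorem for $\infty$-groups}\label{s:MP}

\subsection{Basic notions}\label{ss:basic}
Let $\GG$ be a truncated finite $\infty$-group with $G=\pi_1\GG$. The fibrewise $p$-localisation of $\GG\lrar BG$ gives a map $\GG\lrar\bar\GG$ to a $p$-reduced space. The fibre of this map is simply connected, with homotopy groups of order prime to $p$, so the map is a mod $p$ homology equivalence. A $p$-finite space $\HH$ has no higher cohomology with local coefficients of order prime to $p$. Hence $[\HH,\GG]\cong[\HH,\bar\GG]$, and in particular $\F_p(\GG)\cong\F_p(\bar\GG)$. It is therefore enough to treat $p$-reduced $\infty$-groups.

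If $\GG$ is $p$-reduced, write $\GG_P$ for the covering that corresponds to $P\leq G$. Then $\Sy=\GG_S$. Up to free homotopy, the morphisms of $\F_p(\GG)$ are the maps $\GG_P\lrar\GG_Q$ induced by $G$-maps $G/P\lrar G/Q$.

\subsection{Maps from a $p$-$\infty$-group to a $p$-completion}
We recall \cite[Proposition 4.2]{BLO2}. Let $Q$ be a finite $p$-group, and let $\I$ be a finite category over which the higher limits of all $\ZZ_{(p)}$-valued functors vanish above a fixed degree. Let $F$ be an $\I$-diagram of spaces such that $\Map(BQ_0,F(x))$ is $p$-complete and has finite mod $p$ cohomology in each degree, for all $x$ and all $Q_0\leq Q$. Then
\begin{equation}\label{e:BLO}
\big(\colim_\I\Map(BQ,F)\big)\pc\simeq\Map\big(BQ,(\colim_\I F)\pc\big).
\end{equation}

\begin{thm}\label{t:maps}
Let $\HH$ be connected and $p$-finite, and let $\GG$ be $p$-reduced. Then the natural map exhibits $\Map(\HH,\GG\pc)$ as the $p$-completion of $\Map(\HH,\GG)$. Consequently $[\HH,\GG]\cong[\HH,\GG\pc]$ for every truncated finite $\infty$-group $\GG$.
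\end{thm}

\begin{proof}
Suppose first that $\HH=BQ$. The fibre of
$$\colim_{\Or(G)}\Map(BQ,\GG_P)\lrar\Map(BQ,\GG)$$
over a map with image $R\leq G$ on $\pi_1$ is $\colim(G/P)^R\simeq\E^R\simeq*$. So this map is an equivalence, and for $Q=1$ we get $\GG\simeq\colim\GG_P$. The spaces $\GG_P$ are $p$-finite, and the assertion follows from \eqref{e:BLO}.

Now let $\HH$ be $m$-truncated with $m\geq2$, and argue by induction on $m$. Choose $BQ\lrar\HH$ as in Lemma~\ref{l:cover}, and let $\HH_\bullet$ be its \v Cech nerve. Each $\HH_s$ is connected, $p$-finite and $(m-1)$-truncated, so
$$\Map(\HH,\GG\pc)\simeq\Tot\big(\Map(\HH_\bullet,\GG)\pc\big).$$
We must commute this totalisation with completion.

The maps $\Map(\HH,BG)\lrar\Map(\HH_s,BG)$ are inclusions of components. Only the components of $\Map(\HH_s,\GG)$ lying over their images contribute to the totalisation, before or after completion. Indeed, $\pi_1\HH_1$ maps onto $Q\times_{\pi_1\HH}Q$, so a homomorphism $Q\lrar G$ whose two pullbacks to $\pi_1\HH_1$ are conjugate factors through $\pi_1\HH$. Working over one component $BC$ of $\Map(\HH,BG)$, we are reduced to proving
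$$(\Tot Y^\bullet)\pc\simeq\Tot\big((Y^\bullet)\pc\big)$$
for $Y^\bullet=F^\bullet//C$, where $C$ is finite and the $F^s$ are $p$-finite and uniformly truncated.

If $V^\bullet$ is a cosimplicial object in uniformly truncated $p$-finite spaces, then its mod $p$ cochains satisfy
\begin{equation}\label{e:EM}
|C^*(V^\bullet)|\simeq C^*(\Tot V^\bullet).
\end{equation}
To see this, note that $C^*$ takes finite limits of $p$-finite spaces to colimits of $E_\infty$-algebras, by the Eilenberg--Moore theorem \cite{Dw}. The partial totalisations are finite limits and are eventually constant, and geometric realisations of $E_\infty$-algebras are computed on underlying complexes. Formula \eqref{e:EM} also holds for $Y^\bullet$. For if $R\leq C$ is a Sylow $p$-subgroup, the transfer makes the comparison map for $Y^\bullet$ a retract of the one for $F^\bullet//R$.

The spaces $Z_r=\Tot\big((Y^\bullet)\pc[r]\big)$ are $p$-finite, and their limit is $\Tot\big((Y^\bullet)\pc\big)$. By \eqref{e:EM},
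$$\colim_rC^*(Z_r)\simeq|C^*(Y^\bullet)|\simeq C^*(\Tot Y^\bullet).$$
So $\Tot Y^\bullet\lrar\{Z_r\}$ is a pro-isomorphism on mod $p$ homology, to a tower of $p$-finite spaces. By the tower lemma \cite[III.6]{BK}, the limit of such a tower is the $p$-completion of the source.
\end{proof}

\begin{cor}\label{c:invariance}
Let $\GG,\GG'$ be truncated finite $\infty$-groups and let $e:\GG\pc\lrar(\GG')\pc$ be an equivalence. Then there is an isomorphism of fusion systems $\alpha:\Sy\lrar\Sy'$ such that $e\theta\simeq\theta'\alpha$ as maps to $(\GG')\pc$.
\end{cor}

\begin{proof}
By Theorem~\ref{t:maps}, $e$ induces bijections $[\HH,\GG]\cong[\HH,\GG']$, natural in the connected $p$-finite space $\HH$. Every map from such an $\HH$ factors up to free homotopy through a given $p$-Sylow map \cite{PS}. Hence $\theta$ corresponds to some $\theta'\alpha$, and $\theta'$ to some $\theta\beta$. Then $\theta\beta\alpha\simeq\theta$, so $\beta\alpha$ is injective on the finite homotopy groups of $\Sy$ and is an equivalence. The same holds for $\alpha\beta$, so $\alpha$ is an equivalence. It preserves fusion by naturality of the bijections.
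\end{proof}

\subsection{Recovering the $p$-completion from fusion}

\begin{pro}\label{p:recover}
Let $\GG,\GG'$ be $p$-reduced and $n$-truncated, with $n<p^2$. If $\F_p(\GG)\cong\F_p(\GG')$, then there is a space that maps to both $\GG$ and $\GG'$ by mod $p$ homology equivalences.
\end{pro}

\begin{proof}
Identify $\Sy$ with $\Sy'$ by the given isomorphism. Its universal cover $U$ is also the universal cover of $\GG$ and $\GG'$. The space $\B=B\aut^hU$, which classifies fibrations with fibre $U$, is $p$-reduced and $(n+1)$-truncated. The fibrations $\GG\lrar BG$ and $\GG'\lrar BG'$ are classified by maps $\chi:BG\lrar\B$ and $\chi':BG'\lrar\B$, which we have identified on $BS$.

A covering map $\Sy_P\lrar\Sy_Q$ is the same thing as a $\pi_1$-injective map $BP\lrar BQ$ over $\B$. Since the fusion systems agree, $\Or(G)$ and $\Or(G')$ induce the same homotopy classes over $\B$, and hence over $B=\B[p]$. Let $L$, $j$, $\lambda$ and $\lambda'$ be as in Theorem~\ref{t:rigid}. Then $\chi\lambda$ and $\chi'\lambda'$ are two lifts of $L\lrar B$ to $\B$. By part (1) of that theorem, their restrictions along $j$ are homotopic as lifts.

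The map $\lambda$ is an isomorphism on cohomology with coefficients in each $\pi_t\B$ with $t>p$. By obstruction theory it induces an equivalence from the space of lifts of $BG\lrar B$ to the space of lifts of $L\lrar B$. So $\chi'\lambda'\simeq\chi''\lambda$ for a lift $\chi''$ over $BG$, and $\chi''$ is homotopic as a lift to $\chi$ over $BS$.

The lifts over $BG$ are the homotopy fixed points of an action of $G$ on the fibre $T$ of $\B\lrar B$, and $\chi$ makes this a pointed action. The space $T$ is $p$-connected, and it is $p^2$-truncated because $n+1\leq p^2$. Proposition~\ref{p:detect} with $c=p$ gives $\chi''\simeq\chi$. Therefore $\chi\lambda\simeq\chi'\lambda'$, and
$$L\times_{BG}\GG\simeq L\times_{BG'}\GG'.$$
Since $H^*(U)$ is a module over $\pi_1\B=\pi_1B$, the Serre spectral sequence shows that the projections to $\GG$ and $\GG'$ are mod $p$ homology equivalences.
\end{proof}

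\subsection{A counterexample in degree $p^2$}
Choose a prime $q\equiv1\pmod p$. Let $K_1=\FF_q\rtimes\ZZ/p$ act faithfully on $\FF_q$ by affine maps, and put $K=K_1\times K_1$. Let $\Delta$ be the complete bipartite graph with vertices $v_a$ and $w_b$ for $a,b\in\FF_q$. The two factors of $K$ act on the two sets of vertices. We use the following properties.
\begin{enumerate}
\item[(D1)] The Sylow $p$-subgroups of $K$ are the stabilisers $R_a\times R'_b\cong(\ZZ/p)^2$ of the edges $v_aw_b$. The group $R_a$ fixes all edges at $v_a$, and $R'_b$ fixes all edges at $w_b$. The group $K$ has no non-trivial normal $p$-subgroup.
\item[(D2)] For every $p$-subgroup $R$, the fixed set $\Delta^R$ is connected, being a join of two non-empty sets.
\item[(D3)] The module $H_1(\Delta)$ is faithful over $K$ and free over every $p$-subgroup.
\end{enumerate}
For (D3), note that $H_1(\Delta)=I\otimes I$, where $I$ is the augmentation kernel of the permutation module on $\FF_q$. A point stabiliser in $K_1$ permutes the other points freely, so $I$ is free over it. Also $I$ is faithful and $K_1$ has trivial centre, so only the identity acts on $I$ as a scalar.

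We recall the Evens norm \cite[Chapter 6]{Ev}. For elementary abelian $p$-groups $Q\leq R$ and a pointed $R$-space $V$, it is a natural map of reduced Borel cohomology groups
$$\Nm_Q^R:\widetilde H^i_Q(V)\lrar\widetilde H_R^{i|R:Q|}(V),$$
obtained by pulling back the external power along the diagonal. It is transitive up to sign. Modulo transfers from proper subgroups of $R$, it is additive, and it vanishes on transfers from proper subgroups of $Q$. These are the sum and exponential formulas (see \cite{Ta,AB}): when the external power is expanded, the terms in question are indexed by $R$-sets without fixed points. Finally, if $R$ acts trivially on $S^1$ and $\sigma$ generates $H^1(S^1)$, then $\Nm_1^R\sigma=\pm\sigma e_R$, where $e_R\in H^{|R|-1}(R)$ is the Euler class of the reduced regular representation. This class is a product of non-zero linear forms in a polynomial subring, so $e_R\neq0$.

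\begin{pro}\label{p:nofixed}
Let $T$ be a connected $K$-space such that $H^i(T)$ is finite and free over every $p$-subgroup for $1\leq i\leq p^2$. Suppose there is a $K$-map $\Delta\lrar T$ that is injective on $H_1$. Then $T^{hK}=\emptyset$.
\end{pro}

\begin{proof}
Suppose there is a homotopy fixed point. After changing the model of $T$, we may assume that it is a $K$-CW complex containing $\Delta$ and a fixed point $s\notin\Delta$. We will construct canonical chains from $s$ to points of $\Delta$, and use them to show that a square in $\Delta$ bounds in $T$.

Let $R\neq1$ be a $p$-subgroup and let $y\in\Delta^R$. Let $V=V_y$ be obtained from $T$ by attaching an arc from $s$ to $y$, with trivial $R$-action on the arc and base point $s$. There is a cofibre sequence $T\lrar V\lrar S^1$, and we write $\sigma$ also for the class pulled back from $S^1$.

By freeness and the Serre spectral sequence, the transfer induces isomorphisms from the coinvariants $H^m(T)_R$ to $\widetilde H^m_R(T)$ for $1\leq m\leq p^2$. The restriction $H^m(V)\lrar H^m(T)$ is onto, and it is bijective for $m\geq2$. The long exact sequence therefore gives
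\begin{equation}\label{e:split}
\widetilde H^m_R(V)=\sigma H^{m-1}(R)\oplus\tr_1^RH^m(V)\qquad(2\leq m\leq p^2),
\end{equation}
with first summand isomorphic to $H^{m-1}(R)$. The second summand contains all transfers from proper subgroups $Q<R$. This follows from \eqref{e:split} for $Q$, since the transfer $H^*(Q)\lrar H^*(R)$ is zero.

As $|R|\leq p^2$, the first component of $\Nm_1^R$ defines a homomorphism
$$\nu_R:H^1(V)\lrar H^{|R|-1}(R),\qquad\nu_R(\sigma)=\pm e_R\neq0.$$
If $|R|=p$, the target is one-dimensional, so $\ker\nu_R$ is a complement to the line spanned by $\sigma$. Suppose $|R|=p^2$, and let $Q<R$ have order $p$. If $\nu_Q(x)=0$, then $\Nm_1^Qx$ is a transfer from the trivial group. Hence $\Nm_1^Rx=\pm\Nm_Q^R\Nm_1^Qx$ is a sum of proper transfers, and $\nu_R(x)=0$. Since $\nu_R(\sigma)\neq0$, we conclude that $\ker\nu_R=\ker\nu_Q$.

Dually, there is a unique class in $H_1(V)$ that is annihilated by $\ker\nu_R$ and runs once along the attached arc from $y$ to $s$. Removing the arc gives a mod $p$ chain $\gamma_R(y)$ in $T$ with boundary $y-s$, well defined modulo boundaries. We have shown that $\gamma_Q(y)=\gamma_R(y)$ for $1\neq Q\leq R$. A path $\omega$ in $\Delta^R$ from $y$ to $y'$ gives an $R$-equivalence $V_y\simeq V_{y'}$ relative to $T$, so by naturality
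$$\omega=\gamma_R(y')-\gamma_R(y)\quad\text{modulo boundaries.}$$

Let $y_{ab}$ be the midpoint of $v_aw_b$ and put $\gamma_{ab}=\gamma_{R_a\times R'_b}(y_{ab})$. The square in $\Delta$ through $y_{00},y_{01},y_{11},y_{10}$ consists of four paths, fixed by $R_0,R'_1,R_1,R'_0$ respectively. Its class in $H_1(T)$ is thus
$$(\gamma_{01}-\gamma_{00})+(\gamma_{11}-\gamma_{01})+(\gamma_{10}-\gamma_{11})+(\gamma_{00}-\gamma_{10})=0.$$
This contradicts injectivity on $H_1$.
\end{proof}

Let $\Sigma\Delta$ be the unreduced suspension, and let $T$ be the space of paths between the two poles in $(\Sigma\Delta)\pc[p^2+1]$. The meridians define a $K$-map $\Delta\lrar T$. Every $p$-subgroup fixes a meridian, so as a space with an action of that subgroup, $T\simeq(\Omega\Sigma\Delta)\pc[p^2]$. By the Bott--Samelson theorem, $H_i(T)\cong H_1(\Delta)^{\otimes i}$ for $i\leq p^2$, and $\Delta\lrar T$ is bijective on $H_1$. By (D3) and Proposition~\ref{p:nofixed}, $T^{hK}=\emptyset$.

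We now make this example finite. Let $Z_j$ be the $(p^2+1)$-truncation of the $j^{\text{th}}$ stage of the Bousfield--Kan $\FF_p$-tower of $\Sigma\Delta$. It is a simply connected $p$-finite $K$-space, and $\pi_2Z_j$ maps onto $\pi_2Z_0=H_1(\Delta)$. The spaces $T_j$ of paths between the poles in $Z_j$ have limit $T$. The sets $\pi_0(T_j^{hK})$ are finite, so if all of them were non-empty then $T^{hK}$ would be non-empty. Fix $j$ with $T_j^{hK}=\emptyset$. Let $W$ be the loop space of $Z_j$ at the first pole, let $W'=T_j$, and put
$$\GG=W//K,\qquad\GG'=W'//K.$$
With any base points, these are $p$-reduced, $p^2$-truncated finite $\infty$-groups. The map $\GG\lrar BK$ has a section, and $\GG'\lrar BK$ has none.

\begin{pro}\label{p:example}
We have $\F_p(\GG)\cong\F_p(\GG')$, but $\GG\pc\not\simeq(\GG')\pc$.
\end{pro}

\begin{proof}
Let $Q\leq K$ be a $p$-subgroup. Concatenation with the meridian through a point of $\Delta^Q$ gives an equivalence $\alpha_Q:W//Q\lrar W'//Q$. By (D2), its homotopy class does not depend on the point. Hence the $\alpha_Q$ commute up to homotopy with the maps induced by all morphisms of $\Or(K)$.

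Let $R\leq K$ be a Sylow $p$-subgroup, so that $\Sy=W//R$ and $\Sy'=W'//R$. Let $P\leq S$ have image $Q$ in $K$. The lifts of $\Sy_P\lrar\GG$ to $\Sy$ are the composites $\Sy_P\lrar W//Q\lrar W//R$ in which the second map is induced by a morphism of $\Or(K)$. A covering map $\varphi:\Sy_P\lrar\Sy_{P_1}$ lies in $\F_p(\GG)$ exactly when $\iota_{P_1}\varphi$ is homotopic to such a lift. The same description holds for $\GG'$, so $\alpha_R$ is an isomorphism of fusion systems.

The groups $G=\pi_1\GG$ and $G'=\pi_1\GG'$ are extensions of $K$ by $O=\pi_1W$ and $O'=\pi_1W'$. Both kernels are isomorphic to the faithful $K$-module $\pi_2Z_j$, so they are their own centralisers. By (D1) they are the largest normal $p$-subgroups.

Suppose that $\GG\pc$ and $(\GG')\pc$ are both equivalent to a space $X$. We will deduce that $\GG\simeq\GG'$. Corollary~\ref{c:invariance} gives an isomorphism of fusion systems $\beta:\Sy\lrar\Sy'$ compatible with the maps to $X$. Every conjugation $P\lrar S$ in $G$ extends to $PO$ and preserves $O$. Therefore every conjugation in $G'$ between subgroups of $S'$ is induced by an element that normalises $\beta(O)$. Applying this to the automorphisms of $O'$, and using $C_{G'}(O')=O'\leq S'$, we get
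$$G'=N_{G'}(\beta(O))\,C_{G'}(O')=N_{G'}(\beta(O)).$$
So $\beta(O)\leq O'$, and the two are equal by their orders. Thus we have regular coverings $i:W\lrar\GG$ and $i':W\lrar\GG'$, both with group $K$, whose composites to $X$ are homotopic.

The components $\Map(W,\GG)_i$ and $\Map(W,\GG')_{i'}$ are $p$-finite, because $C_G(O)$ and $C_{G'}(O')$ are $p$-groups. By Theorem~\ref{t:maps}, both map by equivalences to the same component $\M$ of $\Map(W,X)$. By the same theorem, all three components have the same stabiliser $H\subseteq\aut^hW$. The orbit map $H\lrar\Map(W,\GG)_i$ has as fibre the group $K$ of deck transformations, so $\Map(W,\GG)_i\simeq H//K$ as an $H$-space. Consequently
$$(W\times\M)//H\simeq W//K=\GG.$$
The same argument identifies the left-hand side with $\GG'$, so $\GG\simeq\GG'$. Such an equivalence carries $O$ to $O'$, and therefore covers an equivalence $B(G/O)\simeq B(G'/O')$. This is impossible, since only one of the two maps to $BK$ has a section.
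\end{proof}

We now have all three parts of the main theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (1) is Corollary~\ref{c:invariance}. Part (2) follows from \S\ref{ss:basic} and Proposition~\ref{p:recover}, since mod $p$ homology equivalences induce equivalences of $p$-completions. Part (3) is Proposition~\ref{p:example}.
\end{proof}

\begin{rem}
The finite $\infty$-groups of \cite{PS} need not be truncated, but truncation is necessary in (1). The space $(B\Sigma_3)^\wedge_3$ is a simply connected finite $\infty$-group. It has the same $3$-completion as $B\Sigma_3$ and a different $3$-Sylow subgroup.
\end{rem}

\section{Applications}\label{s:app}

The two results of this section hold for all truncated finite $\infty$-groups, with no bound on $n$.

\subsection{Mislin's theorem for $\infty$-groups}
Mislin \cite{Mi} proved that a homomorphism of finite groups is an isomorphism on mod $p$ cohomology exactly when it induces an isomorphism of fusion systems. The parallel statement is the following.

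\begin{thm}\label{t:mislin}
A map $f:\GG\lrar\GG'$ of truncated finite $\infty$-groups is a mod $p$ homology equivalence if and only if $f\theta\simeq\theta'\alpha$ for an isomorphism of fusion systems $\alpha:\Sy\lrar\Sy'$. In particular, such a map is an isomorphism on the $p$-primary part of $\pi_i$ for every $i\geq2$.
\end{thm}

\begin{proof}
If $f$ is a mod $p$ homology equivalence, apply Corollary~\ref{c:invariance} to $f\pc$. The relation $f\theta\simeq\theta'\alpha$ holds before completion by Theorem~\ref{t:maps}.

For the converse we may assume that $\GG$ and $\GG'$ are $p$-reduced. Then $\theta$ is a finite covering of degree prime to $p$. By the transfer and the double coset formula, $\theta^*$ identifies $H^*(\GG)$ with the set of $x\in H^*(\Sy)$ such that $\varphi^*x=\iota_P^*x$ for all $\varphi:\Sy_P\lrar\Sy$ in $\F_p(\GG)$. The same holds for $\GG'$, and $\alpha^*$ matches the two sets.
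\end{proof}

\subsection{$p$-nilpotent $\infty$-groups}
By Frobenius' theorem, a finite group has a normal $p$-complement if and only if its fusion system is that of its Sylow $p$-subgroup. The analogue below determines exactly when the equivalence $\Sy\simeq\GG\pc$, observed in \cite{PS} for nilpotent $\GG$, holds.

\begin{thm}
Let $\GG$ be a truncated finite $\infty$-group with $p$-Sylow map $\Sy\lrar\GG$. The following conditions are equivalent:
\begin{enumerate}
\item The composite $\Sy\lrar\GG\pc$ is an equivalence.
\item $\F_p(\GG)=\F_p(\Sy)$.
\item $\GG\pc$ is truncated.
\item $\pi_1\GG$ has a normal $p$-complement, which acts trivially on the $p$-primary part of $\pi_i\GG$ for all $i\geq2$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{t:mislin} applied to $\theta$ gives $(1)\Leftrightarrow(2)$. Clearly $(1)\Rightarrow(3)$. If (3) holds, then $\GG\pc$ is $p$-finite, and Theorem~\ref{t:mislin} applied to $\GG\lrar\GG\pc$ gives (1).

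$(1)\Rightarrow(4)$: We obtain a retraction $\GG\lrar\Sy$. Its kernel on $\pi_1$ is a normal $p$-complement. On the $p$-primary parts of the higher homotopy groups the retraction is an equivariant isomorphism, so this kernel acts trivially on them.

$(4)\Rightarrow(1)$: We may assume that $\GG$ is $p$-reduced, with universal cover $U$. The complement $N$ acts trivially on $\pi_*U$, hence nilpotently on each $H_i(U)$, and hence trivially, since $|N|$ is prime to $p$. Thus $U\lrar U//N$ is a mod $p$ homology equivalence. Taking homotopy orbits for $S$ shows that $\Sy\lrar\GG$ is one as well.
\end{proof}

\begin{thebibliography}{BLO2}
\bibitem[AB]{AB} V.~Angeltveit and A.~M.~Bohmann, \emph{Graded Tambara functors}, J. Pure Appl. Algebra 222 (2018).
\bibitem[BK]{BK} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.
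\bibitem[BLO1]{BLO1} C.~Broto, R.~Levi and B.~Oliver, \emph{Homotopy equivalences of $p$-completed classifying spaces of finite groups}, Invent. Math. 151 (2003).
\bibitem[BLO2]{BLO2} C.~Broto, R.~Levi and B.~Oliver, \emph{The homotopy theory of fusion systems}, J. Amer. Math. Soc. 16 (2003).
\bibitem[Ch]{Ch} A.~Chermak, \emph{Fusion systems and localities}, Acta Math. 211 (2013).
\bibitem[Dw]{Dw} W.~G.~Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology 13 (1974).
\bibitem[DK]{DK} W.~G.~Dwyer and D.~M.~Kan, \emph{Centric maps and realization of diagrams in the homotopy category}, Proc. Amer. Math. Soc. 114 (1992).
\bibitem[DW]{DW} W.~G.~Dwyer and C.~W.~Wilkerson, \emph{Smith theory revisited}, Ann. of Math. 127 (1988).
\bibitem[DZ]{DZ} W.~G.~Dwyer and A.~Zabrodsky, \emph{Maps between classifying spaces}, in: Algebraic topology, Barcelona 1986, Lecture Notes in Math. 1298, Springer, 1987.
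\bibitem[Ev]{Ev} L.~Evens, \emph{The cohomology of groups}, Oxford University Press, 1991.
\bibitem[GL]{GL} G.~Glauberman and J.~Lynd, \emph{Control of fixed points and existence and uniqueness of centric linking systems}, Invent. Math. 206 (2016).
\bibitem[He]{He} G.~Heuts, \emph{Goodwillie approximations to higher categories}, Mem. Amer. Math. Soc. 272 (2021).
\bibitem[JM]{JM} S.~Jackowski and J.~McClure, \emph{Homotopy decomposition of classifying spaces via elementary abelian subgroups}, Topology 31 (1992).
\bibitem[JMO]{JMO} S.~Jackowski, J.~McClure and B.~Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions, I, II}, Ann. of Math. 135 (1992).
\bibitem[Lu1]{Lu1} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem[Lu2]{Lu2} J.~Lurie, \emph{The Sullivan conjecture}, course notes, MIT, 2007.
\bibitem[Ly]{Ly} J.~Lynd, \emph{Cohomology of subfunctors of the center functor}, arXiv:2612.42066.
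\bibitem[MP]{MP} J.~Martino and S.~Priddy, \emph{Unstable homotopy classification of $BG\pc$}, Math. Proc. Cambridge Philos. Soc. 119 (1996).
\bibitem[Mi]{Mi} G.~Mislin, \emph{On group homomorphisms inducing mod-$p$ cohomology isomorphisms}, Comment. Math. Helv. 65 (1990).
\bibitem[O1]{O1} B.~Oliver, \emph{Equivalences of classifying spaces completed at odd primes}, Math. Proc. Cambridge Philos. Soc. 137 (2004).
\bibitem[O2]{O2} B.~Oliver, \emph{Equivalences of classifying spaces completed at the prime two}, Mem. Amer. Math. Soc. 180 (2006).
\bibitem[O3]{O3} B.~Oliver, \emph{Existence and uniqueness of linking systems: Chermak's proof via obstruction theory}, Acta Math. 211 (2013).
\bibitem[PS]{PS} M.~Prasma and T.~M.~Schlank, \emph{Sylow theorems for $\infty$-groups}, arXiv:1602.04494.
\bibitem[Se]{Se} J.-P.~Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. 58 (1953).
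\bibitem[Ta]{Ta} D.~Tambara, \emph{On multiplicative transfer}, Comm. Algebra 21 (1993).
\bibitem[Wo]{Wo} Z.~Wojtkowiak, \emph{Maps from $B\pi$ into $X$}, Publ. Sec. Mat. Univ. Aut\`onoma Barcelona 30 (1986).
\end{thebibliography}

\end{document}
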